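\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Profiles of random trees up to the boundary]{Edgeworth expansions for profiles of random trees up to the boundary}
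\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko, Marynych and Sulzbach proved an almost sure Edgeworth expansion for the profile of the one-split branching random walk, a model covering binary search trees, random recursive trees and plane-oriented trees. Their tilting parameter is confined to compact subsets of an interval $(\beta_-,\beta_+)$, which excludes all levels within $o(\log n)$ of the height. We treat the excluded range and find three sharp thresholds. The uniform expansion holds to every order up to distance $(\log\log n/(\varphi''(\beta_+)\log n))^{1/2}$ from $\beta_+$, and the constant is optimal. Its leading term gives the occupation numbers almost surely at all levels below $\varphi'(\beta_+)\log n-f(\log n)$ if and only if $\int^\infty f^{-3}<\infty$. With one explicit correction factor, it gives them in probability as long as the distance to the height tends to infinity. The method also proves a conjecture of Flath on branching Brownian motion.
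\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
This paper studies the profile of random trees of logarithmic height at levels close to the height. The profile $\bL_n(k)$ counts the nodes at depth $k$ after $n$ insertion steps. Our examples are binary search trees (BSTs), $D$-ary recursive trees, random recursive trees (RRTs), plane-oriented recursive trees (PORTs) and $p$-oriented trees. All are instances of the one-split branching random walk (BRW). Each comes with a convex function $\varphi$ and an interval $(\beta_-,\beta_+)$, and its height is asymptotic to $\varphi'(\beta_+)\log n$.

Strong limit theorems for the profile go back to \cite{CDJ,CKMR}; see also \cite{DJN,FHN}. The most precise one is the Edgeworth expansion of Kabluchko, Marynych and Sulzbach \cite{KMS}. It describes the levels near $\varphi'(\beta)\log n$ for $\beta$ in a compact subset of $(\beta_-,\beta_+)$. We remove this restriction at finite endpoints. In terms of the distance $y=\varphi'(\beta_+)\log n-k$, we show that
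\begin{enumerate}
\item the uniform expansion to all orders holds down to $y\asymp\sqrt{\log n\,\log\log n}$;
\item its leading term is almost surely correct down to $y\approx(\log n)^{1/3}$, the exact limit being given by an integral test;
\item a corrected leading term is valid in probability whenever $y-\frac{3}{2\beta_+}\log\log n\to\infty$.
\end{enumerate}
None of the three ranges can be enlarged. We do not treat an infinite endpoint (the levels $k=o(\log n)$ of RRTs and PORTs), nor the limit law at bounded distance from the height.

The closest earlier work concerns branching Brownian motion (BBM). Following \cite{CHL}, Flath \cite{Flath} found the asymptotics in probability of the number of particles within distance $x=o(t)$ of the tip. Item (3) is a uniform, single-level lattice counterpart of his theorem; see also \cite{Pain} for near-critical Gibbs measures. Flath showed that almost sure convergence fails for $x\le t^{1/3}$ and conjectured that it holds for $x\ge\sqrt t(\log t)^{1+\eps}$. The question is still described as a conjecture in \cite{BCF}. We prove it in a larger range in Theorem~\ref{t:bbm}.

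Several ideas below are borrowed. We use the continuous-time embedding and Fourier inversion as in \cite{KMS}, Cauchy's formula for uniform martingale bounds as in Biggins \cite{Biggins}, and Bramson's logarithmic barrier \cite{Bramson}. The role of the rare particles lagging only $\frac{1}{2\beta_+}\log t$ behind the critical line is known from \cite{AS,Hu,MP}, and Flath identified them as the obstruction at $t^{1/3}$. Our own contribution is to control all times and levels by one martingale with values in a space of analytic functions, and to subtract from the inversion integral its mirror image in a suitably placed barrier. No union bound over times or levels is needed, and this is what makes the integral test exact.

We illustrate the results on BSTs in Section~\ref{s:bst} and state them in general in Section~\ref{s:results}. Section~\ref{s:mart} contains the martingale estimates. Sections~\ref{s:edge} and~\ref{s:occ} contain the proofs of the theorems.

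\subsection{Results for binary search trees}\label{s:bst}
Let $\bL_n(k)$ be the number of external nodes at depth $k$ in a random BST with $n+1$ external nodes. Here $\varphi(\beta)=2e^\beta-1$, the numbers $\beta_\pm$ solve $2e^\beta(1-\beta)=1$, and $\alpha_\pm=2e^{\beta_\pm}$ are approximately $4.311$ and $0.373$. Let $W_\infty(\beta)$ be the a.s.\ limit of $n^{-\varphi(\beta)}\sum_k\bL_n(k)e^{\beta k}$, and put
$$
R_n(k)=\frac{n\,k!\;\bL_n(k)}{(2\log n)^k\,W_\infty\bigl(\log\frac{k}{2\log n}\bigr)} .
$$
By \cite{CKMR}, $R_n(k)\to1$ a.s., uniformly for $k/\log n$ in compact subsets of $(\alpha_-,\alpha_+)$. Write $y_+=\alpha_+\log n-k$, $y_-=k-\alpha_-\log n$ and $\ell_\pm=\frac{3}{2|\beta_\pm|}\log\log n$.

\begin{theorem}\label{t:bst}
\emph{(a)} Let $f\ge1$ be nondecreasing. If $\int^\infty f(t)^{-3}\dd t<\infty$, then
$$
\max_{k:\ y_\pm\ge f(\log n)}|R_n(k)-1|\to0\quad\text{a.s.}
$$
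If the integral diverges, the upper limit of this maximum is a.s.\ infinite.

\emph{(b)} For every sequence $\omega_n\to\infty$,
$$
\max_{k:\ y_\pm\ge\ell_\pm+\omega_n}\left|\frac{R_n(k)}{(1-\ell_+/y_+)(1-\ell_-/y_-)}-1\right|\to0\quad\text{in probability.}
$$
\end{theorem}

For instance, the margin $(\log n)^{1/3}(\log\log n)^c$ suffices in (a) exactly when $c>1/3$. The height and the fill-up level are $\alpha_\pm\log n\mp\ell_\pm$ up to tight errors \cite{Reed,Corre}. So (b) covers the whole profile apart from an arbitrarily slowly growing number of levels at each end. Theorem~\ref{t:bst} follows from Stirling's formula and Theorems~\ref{t:as} and~\ref{t:tip}, applied at both endpoints.

\section{Edgeworth expansions near the boundary}\label{s:results}

\subsection{One-split branching random walk}
The process starts with one particle at $0\in\Z$. At each step a uniformly chosen particle, at $x$ say, is replaced by particles at $x+\xi_1,\dots,x+\xi_N$, where $\zeta=\sum_{i\le N}\delta_{\xi_i}$ is an independent copy of a fixed finite point process on $\Z$. Let $\bL_n(k)$ be the number of particles at $k$ after $n$ steps, and set
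$$
\nu_k=\E\zeta(\{k\}),\quad m(\beta)=\sum_k\nu_ke^{\beta k}-1,\quad
\varphi(\beta)=\frac{m(\beta)}{m(0)},\quad\sigma^2(\beta)=\varphi''(\beta).
$$
Let $(\beta_-,\beta_+)$ be the part of the interior of $\{m<\infty\}$ on which $\beta\varphi'(\beta)<\varphi(\beta)$. We keep the assumptions of \cite{KMS} and add one at the endpoint.

\smallskip\noindent\textbf{Assumptions B1--B5:} $N\ge1$ a.s.\ and $\P[N\ge2]>0$; $m$ is finite near $0$; the set $\{k:\nu_k>0\}$ generates the group $\Z$; and for each $\beta\in(\beta_-,\beta_+)$ the sum $\sum_ie^{\beta\xi_i}$ has a finite moment of some order greater than $1$.

\smallskip\noindent\textbf{Assumption B6:} $\beta_+<\infty$, and there is $p\in(1,2]$ such that $\E(\sum_ie^{\beta\xi_i})^p<\infty$ for all $\beta$ in a neighbourhood of $\beta_+$.

\smallskip
These assumptions are in force throughout. They hold for BSTs ($\zeta=2\delta_1$), RRTs ($\delta_0+\delta_1$), PORTs ($2\delta_0+\delta_1$, with depths shifted by one) and all other examples in \cite[Section~3.2]{KMS}. Results at a finite $\beta_-$ follow by reflecting $\zeta$. We fix $\beta_0\in(\beta_-,\beta_+)$ and abbreviate
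$$
b=\beta_+>0,\qquad v=\varphi'(b)=\varphi(b)/b,\qquad\sigma=\sigma(b).
$$
The symbols $O$ and $\lesssim$ allow a.s.\ finite random constants in pathwise statements. In bounds on probabilities and expectations the constants are deterministic.

By \cite[Theorem~3.4]{KMS}, the functions $W_n(\beta)=n^{-\varphi(\beta)}\sum_k\bL_n(k)e^{\beta k}$ converge a.s., locally uniformly in a complex neighbourhood of $(\beta_-,\beta_+)$. The limit $W_\infty$ is analytic and positive on $(\beta_-,\beta_+)$.

\begin{proposition}\label{p:W}
Almost surely, $Z=-\lim_nW_n'(b)$ exists and is positive. For each $\vartheta<\pi/4$, the function $W_\infty(b-z)$ extends analytically to small $z\ne0$ with $|\arg z|\le\vartheta$, and there $W_\infty(b-z)=2Zz+O(|z|^{2-\eps})$ for every $\eps>0$.
\end{proposition}

The first-order statement is due to Madaule \cite{Madaule} for real $z$ and convergence in probability. For BBM, Chen and Pain \cite{CP} proved it almost surely in sectors.

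\subsection{Statement of the Edgeworth expansion}
Define polynomials $\Phi_j(s)$ by the Taylor expansion in $\lambda$ of
\begin{equation}\label{e:Phi}
\Phi(s,\lambda)=W_\infty(\beta+iu)\exp\Bigl\{\frac{\varphi(\beta+iu)-\varphi(\beta)-iu\varphi'(\beta)}{\lambda^2}+\frac{s^2}2\Bigr\}=\sum_{j\ge0}\Phi_j(s)\lambda^j,
\end{equation}
where $u=s\lambda/\sigma(\beta)$, and put
$$
F_j(x;\beta)=\frac{e^{x^2/2}}{\sqrt{2\pi}}\int_\R\Phi_j(s)e^{-s^2/2-isx}\dd s .
$$
These are the polynomials $W_\infty(\beta)G_j(x;\beta)$ of \cite[Section~4.1]{KMS}; in particular $F_0=W_\infty(\beta)$. With $x=(k-\varphi'(\beta)\log n)/(\sigma(\beta)\sqrt{\log n})$, let
$$
E_{n,r}(\beta)=\sup_{k\in\Z}\left|\frac{e^{\beta k}\bL_n(k)}{n^{\varphi(\beta)}}-\frac{e^{-x^2/2}}{\sigma(\beta)\sqrt{2\pi\log n}}\sum_{j=0}^r\frac{F_j(x;\beta)}{(\log n)^{j/2}}\right| .
$$
Theorem~3.11 of \cite{KMS}, applied with one additional term, states that
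\begin{equation}\label{e:KMS}
E_{n,r}(\beta)=O\bigl((\log n)^{-(r+2)/2}\bigr)\quad\text{a.s., uniformly on compact subsets of }(\beta_-,b).
\end{equation}

\begin{theorem}\label{t:edge}
Let $r\in\N_0$, $\theta\in(0,1)$ and $\delta_n=\sqrt{\log\log n/(\sigma^2\log n)}$. The following hold almost surely.

\emph{(a)} Uniformly in $\beta_0\le\beta\le b-(1+\theta)\delta_n$,
$$
E_{n,r}(\beta)=O\bigl((b-\beta)^{-r}(\log n)^{-(r+2)/2}\bigr).
$$

\emph{(b)} For infinitely many $n$, we have $E_{n,r}(b-(1-\theta)\delta_n)\ge(\log n)^{-1+\theta/2}$.
\end{theorem}

The leading term has size $(b-\beta)/\sqrt{\log n}$. Thus (a) is an expansion in negative powers of $(b-\beta)\sqrt{\log n}$, and it contains \eqref{e:KMS}. In (b) the error exceeds the leading term by a power of $\log n$.

\subsection{Occupation numbers}
Put $y_n(k)=v\log n-k$ and
$$
\cK_n(a)=\{k\in\Z:\ k\ge\varphi'(\beta_0)\log n,\ y_n(k)\ge a\}.
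$$
For $k\in\cK_n(1)$, the leading term at the saddle point is
$$
\Lambda_n(k)=\frac{n^{\varphi(\beta)}e^{-\beta k}\,W_\infty(\beta)}{\sigma(\beta)\sqrt{2\pi\log n}},\qquad\text{where }\varphi'(\beta)=\frac k{\log n}.
$$
Maxima over the empty set are $0$.

\begin{theorem}\label{t:as}
Let $f\ge1$ be nondecreasing. Almost surely,
\begin{align*}
\text{\emph{(a)}}&\quad\lim_{n\to\infty}\ \max_{k\in\cK_n(f(\log n))}\left|\frac{\bL_n(k)}{\Lambda_n(k)}-1\right|=0&&\text{if }\int^\infty\frac{\dd t}{f(t)^3}<\infty;\\
\text{\emph{(b)}}&\quad\limsup_{n\to\infty}\ \max_{k\in\cK_n(f(\log n))}\frac{\bL_n(k)}{\Lambda_n(k)}=\infty&&\text{if }\int^\infty\frac{\dd t}{f(t)^3}=\infty.
\end{align*}
\end{theorem}

\begin{theorem}\label{t:tip}
Let $\ell_n=\frac3{2b}\log\log n$. For every sequence $\omega_n\to\infty$,
$$
\max_{k\in\cK_n(\ell_n+\omega_n)}\left|\frac{\bL_n(k)}{(1-\ell_n/y_n(k))\,\Lambda_n(k)}-1\right|\to0\quad\text{in probability.}
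$$
\end{theorem}

\begin{remark}
For $h=y_n(k)-\ell_n=o(\sqrt{\log n})$, the denominator is asymptotic to $\sqrt{2/\pi}\,\sigma^{-3}Zhe^{bh}$; see \eqref{e:Lambda}. Hence $\omega_n$ cannot be a constant $\omega>0$. Indeed, every point of $(\omega,\omega+1)$ is a subsequential limit of $h$ at the last admissible level, whereas $\bL_n(k)$ is an integer.
\end{remark}

\subsection{Branching Brownian motion}
Consider standard binary BBM with branching rate $1$. Let $m_t=\sqrt2t-\frac3{2\sqrt2}\log t$, and let $N(t,x)$ count the particles in $[m_t-x,\infty)$ at time $t$. Let $\cZ>0$ be the a.s.\ limit \cite{LS} of $\sum(\sqrt2t-Y)e^{\sqrt2(Y-\sqrt2t)}$, the sum being over the positions $Y$ at time $t$.

\begin{theorem}\label{t:bbm}
Let $f\ge1$ be nondecreasing with $\int^\infty f^{-3}<\infty$, and let $\eps_t\to0$. Almost surely, uniformly in $f(t)\le x\le\eps_tt$,
$$
\frac{N(t,x)}{\pi^{-1/2}\,x\exp\{xm_t/t-x^2/(2t)\}}\to\cZ\qquad(t\to\infty).
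$$
\end{theorem}

This contains Conjecture~1.6 of \cite{Flath}.

\section{Martingale estimates at the boundary}\label{s:mart}

\subsection{Embedding into continuous time}
Let every particle split at rate $1/m(0)$. Denote the profile at time $t$ by $\cL_t$, the filtration by $(\cF_t)$ and the split times by $\tau_n$, so that $\bL_n=\cL_t$ for $\tau_n\le t<\tau_{n+1}$. By \cite[Lemma~5.3]{KMS} there are $c>0$ and a finite random variable $\Theta$ with
\begin{equation}\label{e:tau}
\tau_n=\log n+\Theta+O(n^{-c})\quad\text{a.s.}
\end{equation}
(The proof there uses the law of the iterated logarithm for the number of particles. Under B5, the Marcinkiewicz--Zygmund law supplies the required polynomial rate.)

A particle at site $k$ at time $t$ has \emph{lag} $X=vt-k$. Let $\cX_t$ be the multiset of lags, and define
$$
U_t(z)=\sum_{X\in\cX_t}e^{-(b-z)X},\qquad\psi(z)=\varphi(b-z)-(b-z)v=\frac{\sigma^2z^2}2+O(z^3).
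$$
Then
\begin{equation}\label{e:WU}
W_n(b-z)=e^{\varphi(b-z)(\tau_n-\log n)}\,e^{-\psi(z)\tau_n}U_{\tau_n}(z).
\end{equation}
We use the standard many-to-one formula, at fixed times and at first passage times. It says that the expected sum over particles of $e^{-bX}$ times a functional of the ancestral lag equals the expectation of that functional of $S$. Here $S$ is the centred L\'evy process with $\E e^{zS_t}=e^{\psi(z)t}$.

Fix a small $\eps\in(0,1/20]$ and put $\eta=\eps b$. Let $\|G\|$ be the supremum of $|G|$ on
$$
Q=\{|\Re z|\le\eta,\ |\Im z|\le\pi\}.
$$
We take $\eps$ so small that B6 applies on $[b-3\eta,b+3\eta]$, that $(p-1)b-2p\eta\ge\eta$, and that for $x+iu\in Q$
\begin{equation}\label{e:psi}
\Re\psi(x+iu)\le\psi(x)-cu^2,\qquad\Re\psi(x+iu)\le-cu^2\ \text{ if }|u|\ge\tfrac32|x|,
\end{equation}
with $c>0$ independent of $\eps$. The first inequality holds because the difference $\psi(x)-\Re\psi(x+iu)$ equals $\sum_k\nu_ke^{(b-x)k}(1-\cos ku)/m(0)$ and the support of $\nu$ generates $\Z$. The second follows from Taylor's formula for small $u$, and from the first otherwise.

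The central object is
$$
M_t(z)=U_t(z)-1-\psi(z)\int_0^tU_s(z)\,\dd s .
$$
It is the compensated sum of the jumps of $U(z)$. A split at lag $X$ produces the jump $e^{-(b-z)X}(\sum_ie^{(b-z)\xi_i}-1)$. Solving the defining equation for $U$ gives, for any function $A(z)$,
\begin{equation}\label{e:duh}
U_t=e^{\psi t}A+N_t+\psi\int_0^te^{\psi(t-s)}N_s\,\dd s,\qquad N_s=1+M_s-A .
\end{equation}

\subsection{Two random walk estimates}
Both estimates are classical; compare \cite{PP}. We include short proofs.

\begin{lemma}\label{l:rw}
\emph{(i)} For fixed $C\ge0$ and either sign, uniformly in $a\ge0$ and $n\in\N$,
$$
\P[\pm S_j\ge-a-Cj^{1/4}\text{ for }j=1,\dots,n]\lesssim(1+a)n^{-1/2}.
$$
\emph{(ii)} $\displaystyle\sup_{x\ge0}\int_0^\infty\E\Bigl[e^{-\eta(x+S_s)};\ x+\inf_{[0,s]}S\ge0\Bigr]\dd s<\infty$.
\end{lemma}

\begin{proof}
(i) Take the plus sign. Let $\kappa$ be the first $j$ violating the inequality, $q_n=\P[\kappa>n]$ and $Y_j=S_j-S_{j-1}$. We have
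$$
-S_\kappa\le a+(C+1)\kappa^{1/4}+\sum_j|Y_j|\mathbf 1_{\{|Y_j|>j^{1/4}\}},
$$
and the last sum is integrable. On $\{\kappa>n\}$ we have $S_n^-\le a+Cn^{1/4}$. Since $\E S_{\kappa\wedge n}=0$, it follows that
$$
\E[S_n^+;\kappa>n]\lesssim1+a+\E(\kappa\wedge n)^{1/4}\lesssim1+a+\sum_{1\le j<n}j^{-3/4}q_j .
$$
By Harris's inequality, the left side is at least $q_n\E S_n^+\gtrsim\sqrt n\,q_n$. Gronwall's lemma for the sequence $\sqrt n\,q_n$ completes the proof, as $\sum j^{-5/4}<\infty$.

(ii) By the central limit theorem, from any point of $[0,j]$ the process becomes negative within time $Cj^2$ with probability bounded below, uniformly in $j\in\N$. By the strong Markov property, the expected time it spends in $[0,j]$ before becoming negative is $O(j^2)$. Sum over $j$ with weights $e^{-\eta(j-1)}$.
\end{proof}

\subsection{A maximal inequality}
For an interval $I$ and $a\in\R$ put
$$
\Delta_a(I)=\sup_{s,s'\in I}\|e^{-az}(M_s(z)-M_{s'}(z))\| .
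$$
Note that $\Delta_{a'}(I)\le e^{\eta|a-a'|}\Delta_a(I)$. Deterministic endpoints of $I$ are immaterial, since a.s.\ no split occurs there. Given a deterministic right-continuous step function $B$, let
$$
\kappa=\inf\{s:\min\cX_s<B(s)\},\qquad\kappa_S=\inf\{s:S_s<B(s)\}.
$$

\begin{lemma}\label{l:block}
If $B=a$ on $I=[s_0,s_1)$, then $\P[\kappa\in I]\le e^{ba}\P[\kappa_S\in I]$ and
$$
\E[\Delta_a(I)^p;\ \kappa\ge s_1]\lesssim e^{-(p-1)ba}\int_I\E[e^{-\eta(S_s-a)};\ \kappa_S>s]\,\dd s .
$$
\end{lemma}

\begin{proof}
A line of descent which first crosses $B$ during $I$ has weight $e^{-bX}\ge e^{-ba}$ at that time. The many-to-one formula gives the first claim.

Let $z=x+iu$ with $|x|\le2\eta$. We apply the Burkholder--Davis--Gundy inequality, the bound $(\sum|c_i|^2)^{p/2}\le\sum|c_i|^p$ for the jumps, and B6. This yields
\begin{equation}\label{e:bdg}
\E\sup_{s\in I}|M_{s\wedge\kappa}(z)-M_{s_0\wedge\kappa}(z)|^p\lesssim\int_I\E\Bigl[\sum_{X\in\cX_s}e^{-p(b-x)X};\ \kappa>s\Bigr]\dd s .
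\end{equation}
For $X\ge a$ we have $e^{-pax}e^{-p(b-x)X}\le e^{-bX}e^{-(p-1)ba}e^{-\eta(X-a)}$. The many-to-one formula now gives the required bound for each fixed $z$. By Cauchy's formula and Jensen's inequality, $\|G\|^p\lesssim\oint|G|^p|\dd z|$ for analytic $G$, where the integral is over the boundary of $2Q$. This gives the uniform bound.
\end{proof}

Let $\Omega_K$ be the event that all lags at all times are at least $-K$. By the lemma, $\P[\Omega_K^c]\le e^{-bK}$. Now take $B=-K$ on $[0,T)$ and $B=a$ afterwards, where $T\ge1$. Lemma~\ref{l:rw}(i) gives $\P[\kappa_S\ge T]\lesssim(1+K)T^{-1/2}$. By the Markov property at $T$ and Lemma~\ref{l:rw}(ii), the integral in Lemma~\ref{l:block} over $[T,4T)$ obeys the same bound. Markov's inequality then gives our key estimate:
\begin{equation}\label{e:key}
\P\bigl[\Omega_K,\ \Delta_a([T,4T])>e^{-ba}\bigr]\lesssim(1+K)\,e^{ba}\,T^{-1/2}.
\end{equation}

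Take $T=2^i$ and $e^{ba}=T^{(1-\eps)/2}$. By the Borel--Cantelli lemma, a.s.\ for all large $i$ we have $\Delta_0([T,4T])\le e^{-(b-\eta)a}\le T^{-1/2+\eps}$. Hence $M_s$ converges uniformly on $Q$ to a limit $M_\infty$, and
\begin{equation}\label{e:rate}
\|M_s-M_\infty\|\lesssim(1+s)^{-1/2+\eps}\quad\text{a.s.}
\end{equation}
Since $\psi(0)=\psi'(0)=0$, we have $U_t(0)=1+M_t(0)$ and $U_t'(0)=M_t'(0)$. Also $\E[U_t(0);\Omega_K]\to0$ by Lemma~\ref{l:rw}(i). Therefore, almost surely,
\begin{equation}\label{e:zero}
1+M_\infty(0)=0,\qquad U_t(0)=O(t^{-1/2+\eps}),\qquad U_t'(0)\to\cZ:=M_\infty'(0).
\end{equation}

The sequence $U_n'(0)=\sum_{X\in\cX_n}Xe^{-bX}$ is, up to the factor $b$, the derivative martingale of a discrete-time BRW in the boundary case. Its limit is a.s.\ positive on survival if $\E\sum X^2e^{-bX}<\infty$ and both $\sum e^{-bX}$ and $\sum X^+e^{-bX}$ lie in $L^p$, the sums being over $\cX_1$; see \cite[Proposition~A.3]{Aid} or \cite{Chen}. These conditions hold. Indeed, B6 gives $m(p(b-x))<\infty$ for $|x|\le\eta$, so \eqref{e:bdg} without barrier and \eqref{e:duh} show that $U_1(x)\in L^p$. Thus $\cZ>0$ a.s.

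\subsection{Proof of Proposition~\ref{p:W}}\label{s:W}
There is an analytic function $z(w)$, real for real $w$, such that
$$
\psi(z(w))=\sigma^2w^2/2,\qquad|z(w)-w|\le C_0|w|^2\qquad(|w|\le2\rho_0).
$$
We choose $\rho_0\le\eta/4$ with $C_0\rho_0\le1/40$. For $G$ analytic on $Q$, define the odd function $G^\circ(w)=G(z(w))-G(z(-w))$. By Cauchy's estimates, for $|w|\le\rho_0$,
\begin{equation}\label{e:odd}
|G^\circ(w)|\lesssim|w|\,\|G\|,\qquad G^\circ(w)=2wG'(0)+O(|w|^3\|G\|).
\end{equation}

Use \eqref{e:duh} with $A=1+M_\infty$. For small $z$ in the sector we have $\Re\psi(z)\gtrsim|z|^2$. So, by \eqref{e:rate},
\begin{equation}\label{e:conv}
U_t(z)=e^{\psi(z)t}H(z)+O(t^{-1/2+\eps}),\qquad H=A+\psi\int_0^\infty e^{-\psi s}N_s\,\dd s,
\end{equation}
uniformly in $z$, and $H$ is analytic in the sector. If $z=z(w)$ lies there, then $\Re z(-w)<0$. Hence $|U_t(z(-w))|\le e^{\eta K}U_t(0)\to0$ on $\Omega_K$. Subtracting \eqref{e:duh} at $z(-w)$ from \eqref{e:duh} at $z(w)$, we get
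$$
H(z)=\lim_{t\to\infty}e^{-\psi t}U_t^\circ(w)=A^\circ(w)+\psi\int_0^\infty e^{-\psi s}N_s^\circ(w)\,\dd s=2\cZ z+O(|z|^{2-2\eps}),
$$
by \eqref{e:rate} and \eqref{e:odd}. Finally, \eqref{e:tau}, \eqref{e:WU} and \eqref{e:zero} give
$$
W_\infty(b-z)=e^{\varphi(b-z)\Theta}H(z),\qquad Z=e^{bv\Theta}\cZ .
$$
As $\eps$ is arbitrarily small, the proposition follows.\qed

\section{Proof of the Edgeworth expansion}\label{s:edge}
We prove Theorem~\ref{t:edge}(a) here; part (b) is proved in Section~\ref{s:dips}. Put $t=\log n$, $\delta=b-\beta$ and $q=\sigma^2\delta^2t\ge(1+\theta)^2\log t$. We must show that $E_{n,r}(\beta)\lesssim t^{-1}q^{-r/2}$. By \eqref{e:KMS} we may assume that $\delta$ is as small as we please. In particular, we may assume $\psi(\delta)\ge\sigma^2\delta^2/(2+2\theta)$. Then
\begin{equation}\label{e:damp}
e^{-\psi(\delta)t}\le t^{-1/2}e^{-cq},
\end{equation}
where $c>0$ does not depend on $\eps$. We start from
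$$
\frac{e^{\beta k}\bL_n(k)}{n^{\varphi(\beta)}}=\frac1{2\pi}\int_{-\pi}^\pi W_n(\beta+iu)\,n^{\varphi(\beta+iu)-\varphi(\beta)}e^{-iuk}\,\dd u .
$$

\step{1} \emph{The range $|u|\ge\delta/2$.} With $z=\delta-iu$, the integrand is $O(e^{-\psi(\delta)t}|U_{\tau_n}(z)|)$, and $\tau_n=t+O(1)$. Use \eqref{e:duh} with $A=1+M_\infty$, for which $|A(z)|\lesssim|z|$, together with \eqref{e:rate}. For $|u|\ge3\delta/2$, \eqref{e:psi} gives
$$
|U_{\tau_n}(z)|\lesssim|u|e^{-cu^2t}+t^{-1/2+\eps}+u^2\int_0^{\tau_n}e^{-cu^2(\tau_n-s)}(1+s)^{-1/2+\eps}\dd s\lesssim t^{-1/2+\eps}.
$$
For $\delta/2\le|u|\le3\delta/2$, the same formula gives
$$
|U_{\tau_n}(z)|\lesssim q\,t^{-1/2+\eps}\max(1,e^{t\Re\psi(z)}).
$$
Here $e^{-\psi(\delta)t}\max(1,e^{t\Re\psi(z)})\le e^{-cq}$ by \eqref{e:psi} and \eqref{e:damp}, and the range has length $O(\sqrt{q/t})$. Altogether, $|u|\ge\delta/2$ contributes $O(t^{-1+\eps}q^{3/2}e^{-cq})$. Since $q\ge\log t$, this is $O(t^{-1}q^{-r/2})$ if $\eps<c/2$.

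\step{2} \emph{Replacing $W_n$ by $W_\infty$.} For $|u|\le\delta/2$, formulas \eqref{e:tau}, \eqref{e:WU} and \eqref{e:conv} show that this replacement changes the integrand by $O(t^{-1/2+\eps}e^{-\psi(\delta)t}+n^{-c})$. This is again $O(t^{-1}q^{-r/2})$.

\step{3} \emph{Taylor expansion.} After the substitution $u=s/(\sigma(\beta)\sqrt t)$, the remaining integral becomes
$$
\frac1{2\pi\sigma(\beta)\sqrt t}\int_{|s|\le\sigma(\beta)\delta\sqrt t/2}\Phi(s,t^{-1/2})\,e^{-s^2/2-isx}\,\dd s .
$$
The disc of radius $2\delta/3$ about $\delta$ lies in the sector $|\arg z|\le3/4<\pi/4$. Consider complex $\lambda$ with $|s\lambda|\le2\sigma(\beta)\delta/3$. Proposition~\ref{p:W} bounds the first factor in \eqref{e:Phi} by $O(\delta)$. The exponent in \eqref{e:Phi} is $O(\delta s^2)$, hence at most $s^2/4$ in modulus. Cauchy's estimates give
\begin{equation}\label{e:coef}
|\Phi_j(s)|\lesssim\delta\,(|s|/\delta)^je^{s^2/4}\qquad(s\in\R).
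\end{equation}
On the range of integration they also give
$$
\Bigl|\Phi(s,t^{-1/2})-\sum_{j\le r}\Phi_j(s)t^{-j/2}\Bigr|\lesssim\delta\,(|s|/\sqrt q)^{r+1}e^{s^2/4}.
$$
So the remainder contributes $O(\delta t^{-1/2}q^{-(r+1)/2})=O(t^{-1}q^{-r/2})$. By \eqref{e:coef}, extending the integrals of $\Phi_0,\dots,\Phi_r$ to $\R$ costs $O(\delta t^{-1/2}e^{-cq})$. The extended integrals are the terms of the expansion.\qed

\section{Proofs for occupation numbers}\label{s:occ}

\subsection{Reflection in a barrier}
Put $w_0=\rho_0e^{i\pi/3}$. For $\tau\ge0$, $h\ge1$ and $P$ analytic on $|w|\le\rho_0$, define
$$
J_{\tau,h}[P]=\frac1{2\pi i}\int_{\bar w_0}^{w_0}P(w)\,e^{\sigma^2w^2\tau/2-hz(w)}z'(w)\,\dd w,\qquad
g_t(h)=\frac{2h\,e^{-h^2/(2\sigma^2t)}}{\sigma^3\sqrt{2\pi}\,t^{3/2}} .
$$

\begin{lemma}\label{l:J}
\emph{(i)} We have $|J_{\tau,h}[w^2G^\circ]|\lesssim\|G\|\,h\,(\tau+h^2)^{-5/2}$.

\noindent Now let $t\to\infty$ and $1\le h\le t^{3/5}$.

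\emph{(ii)} Let $|P(w)|\le|w|^3$. If $h\le\sqrt t$, then $|J_{t,h}[P]|\lesssim t^{-1/2}g_t(h)$. If $h>\sqrt t$, then $|J_{\tau,h}[P]|\lesssim t^{-4/5}g_t(h)$ for all $\tau\le t$.

\emph{(iii)} We have $J_{t,h}[2w]=g_t(h)(1+O(1/h)+o(1))$.
\end{lemma}

\begin{proof}
(i) Integrate along $w=\rho e^{\pm i\pi/3}$, where the exponential is at most $e^{-\sigma^2\rho^2\tau/4-h\rho/4}$ in modulus. By \eqref{e:odd} we get the bound $\|G\|(\tau+h^2)^{-2}$, which suffices for $\tau\le h^2$.

For $\tau>h^2$ write $e^{-hz(w)}z'(w)=1+O(h\rho)$. The error contributes $O(\|G\|h\tau^{-5/2})$. The remaining integrand is odd and so has an even primitive. Its integral therefore equals the integral along the short arc from $-\bar w_0$ to $w_0$. On this arc $\Re w^2\le-\rho_0^2/2$, so the integral is $O(\|G\|e^{-c\tau})$.

(ii) Let $\delta=h/(\sigma^2t)$ and $\bar\delta=\max(\delta,t^{-1/2})$. Integrate along the segments from $\bar w_0$ to $\delta$ and from $\delta$ to $w_0$. On them $w=\delta+\rho e^{\pm i\alpha}$, with $\rho\le\rho_0$ and $\pi/3\le\alpha\le2\pi/5$. Expanding the square, we find for $\tau\le t$ that
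$$
\Re\Bigl(\frac{\sigma^2w^2\tau}2-hw\Bigr)\le-\frac{h^2}{2\sigma^2t}-\frac3{10}h\rho\Bigl(1-\frac\tau t\Bigr)-\frac{\sigma^2\tau\rho^2}4 .
$$
Also $h|z(w)-w|\le2C_0h(\delta^2+\rho^2)$, and $h\delta^2=o(1)$. The term $2C_0h\rho^2$ is at most $\sigma^2\tau\rho^2/8$ if $\tau\ge t/2$, and it is always at most $h\rho/20$. Consequently, if $\tau=t$ or $h>\sqrt t$, then
\begin{equation}\label{e:saddle}
|e^{\sigma^2w^2\tau/2-hw}|\,e^{h|z(w)-w|}\lesssim e^{-h^2/(2\sigma^2t)}e^{-c\rho\sqrt t}.
\end{equation}
The integral of $|w|^j$ against the right side is $O(g_t(h)\bar\delta^j/\delta)$. Taking $j=3$ proves (ii).

(iii) By \eqref{e:saddle}, replacing $e^{-hz(w)}z'(w)$ by $e^{-hw}$ causes the relative error $O((\bar\delta^2+h\bar\delta^3)/\delta)=O(1/h+t^{-1/5})$. Extending the two segments to infinity costs $O(e^{-ct})$. The resulting Gaussian integral equals $g_t(h)$.
\end{proof}

In the next proposition, $\ell$ is the position of the mirror and $V_t(z)=e^{-\ell z}U_t(z)$.

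\begin{proposition}\label{p:refl}
Almost surely, as $t\to\infty$, uniformly in $0\le\ell\le\frac2b\log t$ and in $k\in\Z$ such that $y=vt-k$ and $h=y-\ell$ satisfy $1\le h\le t^{3/5}$,
$$
\frac{e^{-by}\cL_t(k)}{g_t(h)}=\cZ+o(1)+O(1/h)+O(\mathcal E).
$$
Here $\mathcal E=0$ for $h>\sqrt t$, while for $h\le\sqrt t$
$$
\mathcal E=t^{3/2}\int_{t/2}^t\frac{\Delta_\ell([s,t])}{(t-s+h^2)^{5/2}}\,\dd s+t^{3/2}e^{-\rho_0h/4}\bigl(V_t(-\rho_0)+V_t(-\rho_0/4)\bigr).
$$
\end{proposition}

\begin{proof}
Formula \eqref{e:duh} with $A=1+M_t$ reads
\begin{equation}\label{e:V}
V_t=e^{\psi t}G+\psi\int_0^te^{\psi(t-s)}G_s\,\dd s,
\end{equation}
where $G=e^{-\ell z}(1+M_t)$ and $G_s=e^{-\ell z}(M_s-M_t)$. We have $\|G_s\|\le\Delta_\ell([s,t])$ and $e^{\eta\ell}\le t^{2\eps}$. By \eqref{e:rate} and \eqref{e:zero},
\begin{equation}\label{e:G}
\|G\|\lesssim t^{2\eps},\qquad\int_0^t\|G_s\|\,\dd s\lesssim t^{1/2+3\eps},\qquad G'(0)=U_t'(0)-\ell U_t(0)=\cZ+o(1).
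\end{equation}
Write $z(w_0)=x_0+iu_0$, so that $x_0\ge\rho_0/4$ and $u_0\ge3x_0/2$. All lags at time $t$ lie in $y+\Z$, whence
\begin{equation}\label{e:inv}
e^{-by}\cL_t(k)=\frac1{2\pi i}\int_{x_0-i\pi}^{x_0+i\pi}V_t(z)e^{-hz}\,\dd z .
\end{equation}
The part $|\Im z|\le u_0$ equals $J_{0,h}[V_t(z(w))]=J_{0,h}[V_t^\circ]+J_{0,h}[V_t(z(-w))]$. We treat the three resulting pieces in turn.

\step{1} \emph{The odd part.} Since $\psi(z(w))=\psi(z(-w))$, \eqref{e:V} gives
$$
J_{0,h}[V_t^\circ]=J_{t,h}[G^\circ]+\frac{\sigma^2}2\int_0^tJ_{t-s,h}[w^2G_s^\circ]\,\dd s .
$$
By \eqref{e:odd}, \eqref{e:G} and Lemma~\ref{l:J}(ii),(iii), the first term is $g_t(h)(\cZ+o(1)+O(1/h))$. If $h>\sqrt t$, the second term is $O(t^{-4/5+1/2+3\eps}g_t(h))=o(g_t(h))$ by Lemma~\ref{l:J}(ii). If $h\le\sqrt t$, then $g_t(h)\asymp ht^{-3/2}$ and we use Lemma~\ref{l:J}(i). The times $s\le t/2$ contribute $O(t^{-1/2+3\eps}g_t(h))$, and the times $s>t/2$ contribute $O(\mathcal Eg_t(h))$.

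\step{2} \emph{High frequencies.} By \eqref{e:psi} and \eqref{e:V}, the part $|\Im z|\ge u_0$ of \eqref{e:inv} is at most a constant times
$$
e^{-\rho_0h/4}\Bigl(e^{-ct}\|G\|+\int_0^te^{-c(t-s)}\|G_s\|\,\dd s\Bigr).
$$
For $h\le\sqrt t$ this is handled as in Step~1, because $e^{-\rho_0h/4-c\tau}\lesssim h(\tau+h^2)^{-5/2}$. For $h>\sqrt t$ it is $o(g_t(h))$, because $h^2/t=o(h)$.

\step{3} \emph{The mirror term.} Integrate along the segment $\Re w=\rho_0/2$. There $\Re z(w)\ge\rho_0/4$ and $-\rho_0\le\Re z(-w)\le-\rho_0/4$. The triangle inequality gives
$$
|J_{0,h}[V_t(z(-w))]|\lesssim e^{-\rho_0h/4}\bigl(V_t(-\rho_0)+V_t(-\rho_0/4)\bigr).
$$
For $h\le\sqrt t$ this is $O(\mathcal Eg_t(h))$. On $\Omega_K$ we have
\begin{equation}\label{e:crude}
V_t(-x)\le t^{2\eps}e^{\eta K}U_t(0)\lesssim1\qquad(0\le x\le\eta),
\end{equation}
so for $h>\sqrt t$ the mirror term is $o(g_t(h))$.
\end{proof}

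\subsection{Proof of Theorem~\ref{t:as}(a)}\label{s:as}
\step{1} \emph{Continuous time.} We show that, if $\int^\infty f^{-3}<\infty$, then a.s.
\begin{equation}\label{e:ct}
\cL_t(k)\sim\cZ e^{by}g_t(y)\quad\text{uniformly in }f(t)\le y=vt-k\le t^{3/5}.
\end{equation}
Replacing $f$ by $\min(f,t^{2/5})$ for $t\ge1$, we may assume $f(t)\le t^{2/5}$. Let $T=2^i$. By monotonicity, the numbers $\gamma_i=T/f(T)^3\ge T^{-1/5}$ are summable; in particular $f(T)\ge T^{1/3}$ eventually. Choose $\lambda_i\to\infty$ with $\sum\lambda_i\gamma_i<\infty$, and define $a_i$ by $e^{ba_i}=\lambda_i\gamma_i\sqrt T$. For large $i$ we have $0\le a_i\le\frac1{2b}\log T$. By \eqref{e:key} and the Borel--Cantelli lemma, a.s.\ for large $i$,
$$
\Delta_{a_i}([T/2,2T])\le e^{-ba_i}=f(T)^3\,T^{-3/2}/\lambda_i .
$$
For $t\in[T,2T)$ apply Proposition~\ref{p:refl} with $\ell=a_i$. Then $h\ge f(T)/2$ and $g_t(h)\sim g_t(y)$. Using \eqref{e:crude}, we get
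$$
\mathcal E\lesssim f(T)^3h^{-3}/\lambda_i+o(1)\to0 .
$$
This proves \eqref{e:ct}.

\step{2} \emph{Discrete time.} Write $y_n=y_n(k)$, and let $\beta=b-\delta$ be the saddle point, so that $\psi'(\delta)=y_n/\log n$. If $y_n\ge\frac12(\log n)^{3/5}$, then $\delta\gtrsim(\log n)^{-2/5}$. By Proposition~\ref{p:W}, $W_\infty(\beta)\gtrsim\delta$ on $[\beta_0,b)$. So Theorem~\ref{t:edge}(a) with $r=0$ gives
\begin{equation}\label{e:far}
\frac{\bL_n(k)}{\Lambda_n(k)}=1+O\bigl((\log n)^{-1/10}\bigr)\qquad\text{for }k\in\cK_n\bigl(\tfrac12(\log n)^{3/5}\bigr).
\end{equation}
For smaller $y_n\ge1$ we have $\delta\sim y_n/(\sigma^2\log n)$ and
$$
n^{\varphi(\beta)}e^{-\beta k}=e^{(b-\delta)y_n+\psi(\delta)\log n}\sim e^{by_n-y_n^2/(2\sigma^2\log n)} .
$$
Proposition~\ref{p:W} therefore gives
\begin{equation}\label{e:Lambda}
\Lambda_n(k)\sim Ze^{by_n}g_{\log n}(y_n).
\end{equation}
Let $t\in[\tau_n,\tau_{n+1})$ and $y=vt-k$. Then $y=y_n+v\Theta+o(1)$ by \eqref{e:tau}, and $Z=e^{bv\Theta}\cZ$. Hence, uniformly for $0\le\ell\le\frac2b\log t$ with $y-\ell\ge1$,
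\begin{equation}\label{e:transfer}
\cZ e^{by}g_t(y-\ell)\sim\frac{y-\ell}{y_n}\,\Lambda_n(k).
\end{equation}
Now apply \eqref{e:ct} to the function $f(t/2)/2$, and combine it with \eqref{e:far} and with \eqref{e:transfer} for $\ell=0$.\qed

\subsection{Proofs of Theorems~\ref{t:edge}(b) and~\ref{t:as}(b)}\label{s:dips}
The next lemma is a conditional version of the divergent half of Hu's integral test \cite{Hu}. Let $T_i=2^i$.

\begin{lemma}\label{l:dip}
Let $\cI\subset\N$ and $0\le a_i\le\frac1{2b}\log T_i$ be deterministic and satisfy $\sum_{i\in\cI}e^{ba_i}T_i^{-1/2}=\infty$. Put $\kappa_i=\inf\{s\ge T_i:\min\cX_s<a_i\}$. Then
$$
\sum_{i\in\cI}\P[\kappa_i\le2T_i\mid\cF_{T_i}]=\infty\quad\text{a.s.}
$$
\end{lemma}

\begin{proof}
Start one particle at lag $x\in[0,2\sqrt T]$, with $T$ large. Freeze every descendant, together with its lag, when the lag first drops below $0$. The sum $Y_s$ of $e^{-bX}$ over frozen and unfrozen particles is a compensated sum of jumps started from $e^{-bx}$. Arguing as in \eqref{e:bdg} and using Lemma~\ref{l:rw}(ii), we get $\E Y_T^p\lesssim e^{-bx}$.

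The frozen part $Y'\le Y_T$ has mean $e^{-bx}\P[\inf_{[0,T]}S<-x]\gtrsim e^{-bx}$, by the many-to-one formula and the central limit theorem. H\"older's inequality gives
$$
\P[Y'>0]\ge(\E Y')^{p/(p-1)}(\E Y_T^p)^{-1/(p-1)}\gtrsim e^{-bx}.
$$
By the branching property, with $T=T_i$,
$$
\P[\kappa_i\le2T\mid\cF_T]\ge1-\exp\Bigl\{-ce^{ba_i}\sum_{X\in\cX_T,\ \sqrt T\le X\le2\sqrt T}e^{-bX}\Bigr\}.
$$
By \eqref{e:ct}, the inner sum is eventually at least $c'\cZ T^{-1/2}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}(b)]
Take $e^{ba_i}=\sqrt{T_i}$. By Lemma~\ref{l:dip} and L\'evy's conditional Borel--Cantelli lemma, $\kappa_i\le2T_i$ for infinitely many $i$. So, writing $t=\log n$, for infinitely many $n$ some occupied level $k$ has $y_n(k)\le\frac1{2b}\log t+O(1)$. For $\delta=(1-\theta)\delta_n$ and $\beta=b-\delta$, this level satisfies
$$
\frac{e^{\beta k}\bL_n(k)}{n^{\varphi(\beta)}}\ge e^{-\beta y_n(k)-\psi(\delta)t}\ge t^{-1/2-(1-\theta)^2/2+o(1)} .
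$$
The exponent is eventually larger than, and bounded away from, $-1+\theta/2$. By \eqref{e:coef}, every term of the expansion is $O(\delta t^{-1/2})=t^{-1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:as}(b)]
We may replace $f$ by $\max(f,t^{1/3})$, because the integral still diverges. Indeed, either $f$ is eventually unchanged, or $f(t)\le t^{1/3}$ for arbitrarily large $t$, and then each such interval $[t/2,t]$ contributes at least $1/2$.

Put $h_i=4f(4T_i)$, so that $\sum T_i/h_i^3=\infty$. The indices with $h_i>T_i^{2/5}$ contribute a finite amount to this sum. Hence there is a set $\cI$ of large indices of equal parity, with $h_i\le T_i^{2/5}$, over which the sum diverges. Fix $\gamma\in(0,1)$ and define $a_i$ by $e^{ba_i}=\gamma T_i^{3/2}/h_i^3$. After discarding finitely many indices, Lemma~\ref{l:dip} applies.

By \eqref{e:ct} and $\cZ>0$, there is $c_0>0$ with the following property for all large $h$. With probability at least $1/2$, at time $h^2$ the site with lag $h'\in[h,h+1)$ carries at least $c_0e^{bh'}/h^2$ particles. Let $A_i$ be the event that $\kappa_i\le2T_i$ and that this happens, with $h=h_i$, for the process issued from a particle of minimal lag at time $\kappa_i$. Then $A_i\in\cF_{T_{i+2}}$, and
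$$
\P[A_i\mid\cF_{T_i}]\ge\tfrac12\P[\kappa_i\le2T_i\mid\cF_{T_i}].
$$
So a.s.\ infinitely many of the $A_i$ occur.

On $A_i\cap\Omega_K$ the chosen particle has lag $x\in[-K,a_i]$. At time $t=\kappa_i+h_i^2\in[T_i,3T_i]$, the site $k$ with lag $y=x+h'\sim h_i$ therefore satisfies
$$
e^{-by}\cL_t(k)\ge c_0e^{-ba_i}h_i^{-2}=c_0\gamma^{-1}h_iT_i^{-3/2}\ge c_1\gamma^{-1}g_t(y),
$$
where $c_1>0$ does not depend on $\gamma$. For the corresponding $n$ we have $y_n(k)\ge f(\log n)$ once $i$ is large. By \eqref{e:transfer}, the upper limit in the theorem is at least $c_1/(\gamma\cZ)$. Let $\gamma\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tip}}
Fix $K_0$, and put $T=\log n+K_0$ and $\ell=\frac3{2b}\log T=\ell_n+o(1)$. By \eqref{e:tau}, $\tau_n\in[T-2K_0,T]$ with probability close to $1$ if $K_0$ is large. In view of \eqref{e:far}, \eqref{e:transfer} and Proposition~\ref{p:refl}, it suffices to prove that the random variables
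\begin{equation}\label{e:tight}
\sup\{h^{1/2}\mathcal E:\ T-2K_0\le t\le T,\ 1\le h\le\sqrt t\}
\end{equation}
are tight as $T\to\infty$.

\step{1} \emph{The barrier.} For $j\ge0$ consider those intervals
$$
I_j=[T-2^{j+1}+1,\ T-2^j+1)\cap[T/4,T)
$$
which are nonempty. Let $B=-K$ on $[0,T/4)$, and let $B=a_j$ on $I_j$, where
$$
e^{ba_j}=T^{3/2}e^{-bK}2^{-9j/8}.
$$
On $[0,T)$ we have $B\ge-K$ and $B(s)\ge\ell-K-C\log(2+T-s)$. We claim that, for $T/8\le s<T$ and $x\in\R$,
\begin{equation}\label{e:dens}
\P[\kappa_S>s,\ S_s\in[x,x+1]]\lesssim\frac{(1+K)\bigl(1+K+(x-\ell)^++\log(2+T-s)\bigr)}{T^{3/2}} .
\end{equation}
To see this, split $[0,s]$ into thirds. On the first third, $S$ stays above $-K$. On the last third, for integers $i\le s/3$,
$$
S_s-S_{s-i}\le(x-\ell)^++1+K+C\log(2+T-s)+C\log(1+i).
$$
Lemma~\ref{l:rw}(i) applies to these two independent events. Given the increments on both outer thirds, the middle increment must fall into a given unit interval, which has probability $O(T^{-1/2})$. This proves \eqref{e:dens}.

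Summing \eqref{e:dens} over $x$, we obtain for $s<T$ within distance $1$ of $I_j$
\begin{equation}\label{e:sum}
\E[\min(1,e^{-\eta(S_s-a_j)});\ \kappa_S>s]\lesssim(1+K+j)^3T^{-3/2}.
\end{equation}
By Doob's inequality, $\P[\inf_{[0,2]}S\le-x]\lesssim e^{-\eta x}$. Cover $I_j$ by at most $2^j$ intervals $[s+1,s+2)$ and apply the Markov property at each $s$. This gives $\P[\kappa_S\in I_j]\lesssim2^j(1+K+j)^3T^{-3/2}$. By Lemma~\ref{l:block}, uniformly in $T$,
\begin{equation}\label{e:cross}
\P[\kappa<T]\lesssim e^{-bK}+e^{-bK}\sum_j2^{-j/8}(1+K+j)^3,
\end{equation}
which tends to $0$ as $K\to\infty$.

\step{2} \emph{The integral in $\mathcal E$.} Constants may now depend on $K$ and $K_0$. Lemma~\ref{l:block} and \eqref{e:sum} give
$$
\E[\Delta_{a_j}(I_j)^p;\ \kappa\ge T]\lesssim e^{-(p-1)ba_j}2^j(1+j)^3T^{-3/2}\lesssim\bigl(T^{-3/2}2^{9j/8}\bigr)^p .
$$
Moreover, $\Delta_\ell(I_j)\lesssim2^{9\eps j/8}\Delta_{a_j}(I_j)$ and $\frac98(1+\eps)<\frac54$. Summing $p$-th moments over $j$ and using \eqref{e:cross}, we see that
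$$
Y=\sup_j2^{-5j/4}T^{3/2}\Delta_\ell(I_j)
$$
is tight. For $t\in[T-2K_0,T]$ and $s\in[t/2,t]$, summation over the blocks gives $\Delta_\ell([s,t])\lesssim YT^{-3/2}(1+t-s)^{5/4}$. The first term of $\mathcal E$ is therefore at most a constant times
$$
Y\int_0^\infty(1+\tau)^{5/4}(\tau+h^2)^{-5/2}\dd\tau\lesssim Yh^{-1/2}.
$$

\step{3} \emph{The mirror term in $\mathcal E$.} Let $t_0=T-2K_0$ and $x\in\{\rho_0,\rho_0/4\}$. By the many-to-one formula and \eqref{e:dens}, $\E[V_{t_0}(-x);\kappa>t_0]\lesssim T^{-3/2}$. The process $e^{-\psi(-x)t}V_t(-x)$ is a positive martingale. Doob's inequality, applied conditionally on $\cF_{t_0}$, and \eqref{e:cross} show that $T^{3/2}\sup_{t_0\le t\le T}V_t(-x)$ is tight. This proves the tightness of \eqref{e:tight}.\qed

\subsection{Proof of Theorem~\ref{t:bbm}}
Define lags, $U_t$ and $M_t$ as before, with $b=v=\sqrt2$, $\sigma=1$ and $\psi(z)=z^2/2$. Now $z(w)=w$, and $S$ is a standard Brownian motion. The martingale $M$ acquires a continuous part and the lattice disappears. This requires the following changes.

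\step{1} \emph{The norm.} Take $p=2$ and
$$
\|G\|=\sup_{|\Re z|\le\eta}\frac{|G(z)|}{(1+|\Im z|)^2}.
$$
The predictable quadratic variation of $M(z)$ has density $(1+|b-z|^2)\sum e^{-2(b-\Re z)X}$. So \eqref{e:bdg} holds with an extra factor $(1+|\Im z|)^2$. Apply Cauchy's formula on rectangles of height one covering the strip. As $\sum_j(1+|j|)^{2-4}<\infty$, Lemma~\ref{l:block} holds for the new norm. The derivations of \eqref{e:key}--\eqref{e:conv} and of $H(z)\sim2\cZ z$ are then unchanged, and $\cZ>0$ by \cite{LS}.

\step{2} \emph{Inversion.} Let $\chi\ge0$ be smooth, with $\chi(x)=e^{bx}$ for $x\le-1$ and $\chi(x)=0$ for $x\ge1$. The transform $\hat\chi(z)=\int\chi(x)e^{-zx}\dd x$ is analytic on $|\Re z|\le\eta$ and decays there faster than any power of $\Im z$. Replace \eqref{e:inv} by
$$
\Sigma_t(y):=\sum_{X\in\cX_t}e^{-bX}\chi(X-y)=\frac1{2\pi i}\int_{x_0-i\infty}^{x_0+i\infty}V_t(z)\hat\chi(z)e^{-hz}\,\dd z .
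$$
Lemma~\ref{l:J} used only that the factor $z'(w)$ is analytic and equal to $1+O(|w|)$. It therefore holds with $\hat\chi(w)/\hat\chi(0)$ in place of $z'(w)$. In Step~2 of the proof of Proposition~\ref{p:refl}, the decay of $\hat\chi$ absorbs the polynomial growth of $\psi$ and of the weight. So that proposition and Step~1 of Section~\ref{s:as} give, almost surely,
\begin{equation}\label{e:chi}
\Sigma_t(y)\sim\hat\chi(0)\,\cZ\,g_t(y)\quad\text{uniformly in }f(t)\le y\le t^{3/5}.
\end{equation}

\step{3} \emph{Larger $y$.} For $t^{3/5}\le y=o(t)$, take $\ell=0$ and integrate along $z=\delta+iu$, where $\delta=y/t$. On this line $\psi(z)t-zy=-y^2/(2t)-u^2t/2$. For $|u|\le\delta/2$, \eqref{e:conv} gives
$$
U_t(z)=2\cZ z\,e^{\psi(z)t}(1+o(1))+O(1).
$$
For the other $u$, \eqref{e:duh} and \eqref{e:rate} give $|U_t(z)|\lesssim t(1+|u|)^4\max(1,e^{t\Re\psi(z)})$. The main term integrates to $\hat\chi(0)g_t(y)(\cZ+o(1))$. The other terms are $O(te^{-y^2/(2t)-\delta^2t/8})=o(g_t(y))$. So \eqref{e:chi} extends to this range.

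Finally, let $y=x+\frac3{2b}\log t$. Squeeze the function equal to $e^{bs}$ for $s\le0$ and to $0$ for $s>0$ between two functions $\chi$ with $\hat\chi(0)$ arbitrarily close to $1/b$. This gives
$$
N(t,x)\sim b^{-1}\cZ e^{by}g_t(y)\sim\cZ\,\pi^{-1/2}x\,e^{xm_t/t-x^2/(2t)},
$$
as claimed.\qed

\end{document}
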